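\documentclass[12pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathbb{C}}
\def\sg{\sigma}
\def\tr{\operatorname{tr}}
\def\wt{\operatorname{wt}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{The local conserved quantities of the open XXZ and XYZ chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nienhuis and Huijgen found a closed form for the local conserved quantities of the closed XXZ chain, and left the open chain as a challenge. We give a closed form for the open chain with arbitrary boundary fields, valid in every representation of the two-boundary Temperley-Lieb algebra. We do the same for the open XYZ chain. We prove that these operators commute with the Hamiltonian and that they are complete: for generic couplings and fields they span, with the identity, all conserved operators whose range is less than the length of the chain.
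\end{abstract}

\section{Introduction}
An integrable spin chain has a long series of local conserved quantities. A transfer matrix guarantees that they exist, but does not readily show what they look like. For closed chains explicit forms are now known. Nienhuis and Huijgen \cite{NH} wrote those of the XXZ chain as sums of words in the Temperley-Lieb (TL) algebra and proved that they commute with the Hamiltonian. Nozawa and Fukai \cite{NF} treated the XYZ chain, and Fukai and Yamada \cite{FY} recast that result as a matrix product operator.

An open chain has a transfer matrix as well \cite{Skl}, but its conserved quantities acquire boundary terms. Grabowski and Mathieu \cite{GM} found all of these for the free-fermionic XY chain. For the XXX chain with free ends they computed them up to range eight, without finding a pattern. They also argued that the quantities of odd range are lost, and expected the remaining ones to be complete. The problem of the boundary terms is raised again in \cite{NH} and in \cite{Fu}. More recently Baseilhac, Gainutdinov and Lemarthe \cite{BGL} gave an algorithm that produces the quantities of the open XXZ chain one at a time, as polynomials in non-local operators. Fendley, Gehrmann, Vernier and Verstraete \cite{FGVV} found a simple generating function of conserved operators of the open XYZ chain, which are in general not local. To our knowledge the boundary terms have not been given in closed form for any interacting XYZ chain, including the isotropic one.

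Here we give such a form, for every order and arbitrary boundary fields. Theorem~1 extends the main theorem of \cite{NH} to the open TL chain, and Theorem~2 covers the open XYZ chain. Theorem~3 shows that no local conserved quantity is missing.

\section{The Hamiltonian and conserved quantities}
The open XYZ chain of $L\ge3$ sites has the Hamiltonian
\be H=f\cdot\sg_1+\sum_{j=1}^{L-1}h_j+f'\cdot\sg_L,\qquad h_j=\sg_j\cdot J\sg_{j+1}.\label{HXYZ}\ee
Here $\sg_j=(\sg^1_j,\sg^2_j,\sg^3_j)$ are the Pauli matrices at site $j$, the complex matrix $J={\rm diag}(J_1,J_2,J_3)$ holds the couplings, and $f,f'\in\C^3$. An operator has {\em range} at most $n$ if it is a sum of terms that each act on at most $n$ consecutive sites. No translation invariance is assumed.

For the XXZ chain we use the monoids of \cite{NH}, with $\tau=-q-q^{-1}$:
\be e_j=\tfrac12(\sg^1_j\sg^1_{j+1}+\sg^2_j\sg^2_{j+1})+\tfrac{q+q^{-1}}4(\sg^3_j\sg^3_{j+1}-1)+\tfrac{q-q^{-1}}4(\sg^3_j-\sg^3_{j+1}).\label{mon}\ee
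Up to a factor and a constant, (\ref{HXYZ}) with $J_1=J_2\neq0$ then reads
\be H=b+\sum_{j=1}^{L-1}e_j+b',\label{HTL}\ee
where $b$ and $b'$ are $2\times2$ matrices on the sites $1$ and $L$. By adding constants we make both singular, so that $b^2\propto b$ and $b'^2\propto b'$. A monoid has rank one on its two sites, so $e_1be_1\propto e_1$, and likewise at the right end. The relations of the next section therefore hold for all boundary fields.

\section{The two-boundary Temperley-Lieb algebra}
This algebra \cite{dGN} has generators $e_0=b$, $e_1,\dots,e_{L-1}$, $e_L=b'$. Generators commute if their indices differ by more than one. The monoids $e_1,\dots,e_{L-1}$ satisfy
\be e_j^2=\tau e_j,\qquad e_je_{j\pm1}e_j=e_j\label{TL}\ee
among themselves, and at the ends
\be b^2=\alpha b,\quad e_1be_1=\beta e_1,\qquad b'^2=\alpha'b',\quad e_{L-1}b'e_{L-1}=\beta'e_{L-1}.\label{BTL}\ee
The five parameters are arbitrary complex numbers. A free left end is the case $b=0$, $\alpha=\beta=0$.

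A word is {\em irreducible} if these rules cannot shorten it. The irreducible words, taken up to commutation, form a basis \cite{dGN,AGP}. The structure constants are monomials in the parameters, so this holds for all their values. In an irreducible word without $b'$ the highest generator occurs only once. Indeed, between two successive occurrences its lower neighbor would, by induction, occur at most once, and the word would reduce. The same holds for the lowest generator in an irreducible word without $b$.

\section{Definitions and main result}\label{main}
We keep the vocabulary of \cite{NH}.
\begin{itemize}
\item The {\em width} $w$ of a word is its highest index minus its lowest, plus one.
\item ${\rm TL}_1$ is the set of non-empty words in the monoids, up to commutation, in which no monoid is repeated. The lowest index in $p\in{\rm TL}_1$ is $i(p)$.
\item Such a word has a {\em transposition} for each $e_{j+1}$ written to the left of $e_j$, and a {\em vacancy} for each index missing between its extremes. A {\em gap} is a maximal run of vacancies. Their numbers are $t$, $v$ and $g$.
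\item {\em Time reversal} reverses the order of the letters in every word.
\end{itemize}
Let $x$ be a formal variable, and put
\be y=\frac{-x}{1+\tau x},\qquad z=xy,\qquad\text{so that}\qquad x+y+\tau z=0.\ee
A bar denotes the substitution $x\to y$, which exchanges $x$ and $y$. We abbreviate
\be m=1-z,\quad \delta=x-y,\quad \theta=\tau+2x,\quad \omega=m+\alpha x+\beta z,\quad \lambda=\tau(m+\alpha y)-2\beta y.\ee

The boundary term is defined on the half-infinite chain $b,e_1,e_2,\dots$. It is built from the power series
\be a_j=\sum_{p\in{\rm TL}_1,\ i(p)\ge j}z^{\,i(p)-j}\wt(p)\,p,\qquad \wt(p)=(-\tau)^g\,x^{w-1-t}\,y^{t+v+g}.\label{a}\ee
Writing $a=a_1$, we set
\begin{align}
u&=b+x\,ba+y\,ab+\beta z\,a,\\
F_j&=\sum_{i\ge j}x^{2(i-j)}\Big[\theta\,(1+ya_i+y\bar a_i)+\tau y^2(1-x^2)\,a_i\bar a_i\Big],\\
G&=\theta\,(1+ya)\,b\,(1+y\bar a)+x^2\,bF_2+xz\,(b\,a\bar a+a\bar a\,b)+\beta z^2a\bar a,\\
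W&=\omega\,(1+\tau x+x^2-\alpha x-\beta)\,F_1+(1-x^2)\Big[\lambda G+\frac{\theta y}{x}\Big(u\bar u-\frac\omega\delta(u+\bar u)\Big)\Big],\label{W}\\
B&=\frac1m\Big(\frac{W}{2\omega\bar\omega}-za\Big).
\end{align}
Let $B'$ be the mirror image of $B$, with $e_j\to e_{L-j}$ and $(\alpha,\beta)\to(\alpha',\beta')$.

For odd $k$ and a Laurent series $\phi$ in $x$, define
\be \br{\phi}_k=[x^{k-1}]\;(2+\tau x)(1+\tau x)^{(k-3)/2}\,\phi=\mathop{\rm Res}_{x=0}\;\phi\,(-z)^{(1-k)/2}\,\frac{dz}z,\ee
where $[x^n]$ extracts a coefficient. A residue does not depend on the coordinate, so
\be \br{\phi}_k=\br{\bar\phi}_k.\label{sym}\ee
On monomials, with $d=k-1-r-t$, the bracket vanishes for $d<0$ and otherwise equals
\be \br{x^ry^t}_k=(-1)^t\,\tau^d\left[\binom{\frac{k-1}2-t}{d}+\binom{\frac{k-3}2-t}{d}\right].\label{binom}\ee
We define
\be Q_k=\sum_{p\in{\rm TL}_1}\br{\wt(p)/m}_k\,p\;+\;\br{B}_k+\br{B'}_k,\label{Q}\ee
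where the sum is over words in $e_1,\dots,e_{L-1}$.

\medskip\noindent{\it Theorem 1: For all $\tau,\alpha,\beta,\alpha',\beta'$ and every odd $k<L$, the Hamiltonian (\ref{HTL}) satisfies}
\be [Q_k,H]=0.\ee

By (\ref{binom}), the coefficient $\br{\wt(p)/m}_k$ is exactly the $C_k(w,t,v,g)$ of \cite{NH}. It vanishes for $w>k$. The new ingredient is $\br{B}_k$, which contains only $b,e_1,\dots,e_{k-1}$. To see this, note that the coefficient of $x^n$ in $u$, $\bar u$, $F_1$, $G$ and $za$ contains no index above $n$. The only scalar with a pole is the one multiplying $u+\bar u$. By (\ref{sym}) it may be averaged with its bar, which removes the simple pole.

\section{Origin of the result}
This section is motivation only, and the proofs do not use it. In the logarithmic derivative of a transfer matrix, an auxiliary line and its inverse combine into a line of spin one, which starts at one site and ends at another. A related mechanism yields the closed-chain operators in \cite{FY}. In an open chain the line can be reflected at an end, by a fused boundary matrix \cite{MN} that is quadratic in the field. The first sites are then passed twice, with opposite spectral parameters.

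This suggests that one should not search for a pattern in the coefficients of single words. One should instead try an expression bilinear in $a$ and $\bar a$, plus linear terms. The candidates are $F_1$, $G$, $u\bar u$ and $u+\bar u$, and their coefficients follow from the six linear equations in table~\ref{tab}.

\section{Proof}\label{proof}
We work first on the half-infinite chain, with $H_j=\sum_{i\ge j}e_i$. Put
\be \dot x=1+\tau x+x^2=-\frac{mx}y,\qquad \dot y=-1-\tau y-y^2=\frac{my}x,\qquad \dot z=\dot xy+x\dot y=-m\delta,\ee
so that $\dot x+\dot y=\tau m\delta$.

\paragraph{The bulk.} Splitting off the letter $e_j$ in (\ref{a}), and using $x+y=-\tau z$ at a gap, we get
\be a_j=e_j+x\,e_ja_{j+1}+y\,a_{j+1}e_j+z\,a_{j+1}.\label{rec}\ee
Hence $e_ja_{j+1}e_j=e_j+(x+y+\tau z)a_{j+2}e_j=e_j$. We claim that
\begin{align}
[a_j,H_j]&=[e_j,a_{j+1}]+\delta\,(a_j-a_{j+1}),\label{c1}\\
[a_j,H_{j+1}]&=\dot x\,e_ja_{j+1}+\dot y\,a_{j+1}e_j+\dot z\,a_{j+1}.\label{c2}
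\end{align}
These are equivalent, since $[a_j,e_j]=\delta e_j-(\tau x+z)e_ja_{j+1}+(\tau y+z)a_{j+1}e_j$. Write $e=e_j$, $e'=e_{j+1}$, $Y=a_{j+1}$, $X=a_{j+2}$ and $D=[Y,H_{j+1}]$. Then
\begin{align*}
[a_j,H_{j+1}]&=[e,e']+x[e,e']Y+yY[e,e']+x\,eD+y\,De+zD,\\
x[e,e']Y+yY[e,e']&=(\tau x+z)\,ee'(1+xX)-(\tau y+z)(1+yX)\,e'e\\
&\qquad-\delta e'-x^2e'X+y^2Xe'-xz\,e'Xe+yz\,eXe'.
\end{align*}
If (\ref{c1}) holds for $j+1$, then $D=\delta e'+(1+\delta x)e'X+(\delta y-1)Xe'+\dot zX$, and the terms collect to
\[ \dot x\,e(Y-zX)+\dot y\,(Y-zX)e+(x+y)\dot z\,eX+\dot zY.\]
This is (\ref{c2}), because $(x+y)\dot z=z(\dot x+\dot y)$. Since $D$ enters with a factor of order $x$, induction on the order in $x$ proves the claim for all $j$.

From (\ref{c1}) we obtain a continuity equation, valid also for $j=1$:
\be [a_j,H]=I_{j+1}-I_j,\qquad I_j=[e_{j-1},a_j]-\delta a_j.\label{cont}\ee

\paragraph{The boundary.} We will show that, with $I=I_1=[b,a]-\delta a$,
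\be [W,H]=\frac{\theta\,m\,\omega\bar\omega}{\delta}\,(I+\bar I).\label{key}\ee
Multiplying out (\ref{rec}) and (\ref{c2}), with $eYe=e\bar Ye=e$, gives
\begin{align}
a_j\bar a_j&=\theta(1+yY)\,e\,(1+y\bar Y)+x^2\,eY\bar Ye+xz(eY\bar Y+Y\bar Ye)+z^2Y\bar Y,\label{aa}\\
[a_j\bar a_j,H_{j+1}]&=\dot y\,\big(\theta\,(Ye-e\bar Y)+x^2[Y\bar Y,e]\big).\label{daa}
\end{align}
Place (\ref{aa}) between two factors $e_{j-1}$ and use $\theta y^2+2xz+\tau z^2=\tau y^2(1-x^2)$. By induction on the order in $x$ this shows $e_{j-1}a_j\bar a_je_{j-1}=e_{j-1}F_{j+1}$. So the second term of (\ref{aa}) is $x^2eF_{j+2}$.

Now put an ordinary monoid $\hat e$ in the place of $b$, and let $a_0$ be the series (\ref{rec}) that begins with it. On words that contain $\hat e$ at most once, define $E_b$ as follows: replace $\hat e$ by $b$, or multiply by $\beta$ if $\hat e$ is absent. The only reduction of such a word that involves $\hat e$ is $e_1\hat ee_1=e_1$, and it is matched by $e_1be_1=\beta e_1$. So $E_b$ is a well-defined linear map, and it commutes with left and right multiplication by $e_1,e_2,\dots$. The same holds for the map $E_1$, defined with $(1,\tau)$ in place of $(b,\beta)$. By (\ref{aa}),
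\be u=E_b(a_0),\qquad F_1=E_1(a_0\bar a_0),\qquad G=E_b(a_0\bar a_0).\ee
The commutators of these operators with $H_1$ are thus the images of (\ref{c2}) and (\ref{daa}). Their commutators with $b$ require only $b^2=\alpha b$ and $[b,F_2]=0$. The outcome is table~\ref{tab}.

\begin{table}[ht]
\caption{Contributions to the commutator with $H$ of the operators in the top row. The terms linear in $\bar a$ are omitted.}\label{tab}
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
\text{term}&F_1&G&u\bar u&u+\bar u\\\hline
{[ab\bar a,b]}&0&\theta y^2&-z\lambda&0\\
{[a\bar a,b]}&\tau y^2(1-x^2)&z\omega&\beta z\omega&0\\
bab&0&-\theta y&\dot x-\alpha y-\beta z&\delta\\
a&\theta\dot y&0&0&\beta\dot z\\
ba&-\theta y&0&0&\dot x-\alpha x-\beta z\\
ab&\theta y&\theta(\dot y+\alpha y)&\alpha(\dot y+\alpha y+\beta z)+\beta\dot z&\dot y+\alpha y+\beta z
\end{array}\]
\end{table}

In $W$ the four columns have the coefficients
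\[ c_1=\omega(\dot x-\alpha x-\beta),\quad c_2=(1-x^2)\lambda,\quad c_3=(1-x^2)\theta y/x,\quad c_4=-c_3\omega/\delta.\]
We add up the rows in turn, using $\dot x-\alpha x-\beta x^2=-x\bar\omega/y$.
\begin{itemize}
\item Row $[ab\bar a,b]$ gives $\theta y^2c_2-z\lambda c_3=0$.
\item Row $[a\bar a,b]$ gives $(1-x^2)\,\omega\,\{\tau y^2(\dot x-\alpha x-\beta)+z\lambda+\beta\theta y^2\}=0$.
\item Row $bab$ gives $c_3\{-x\lambda+\dot x-\alpha y-\beta z-\omega\}=0$.
\item Row $a$ gives $\theta\omega\dot y\,(\dot x-\alpha x-\beta x^2)=-\theta m\omega\bar\omega$.
\item Row $ba$ gives $-\frac{\theta\omega y}{x\delta}\{x\delta(\dot x-\alpha x-\beta)+(1-x^2)(\dot x-\alpha x-\beta z)\}$. The braces equal $m(\dot x-\alpha x-\beta x^2)$, so the total is $\theta m\omega\bar\omega/\delta$.
\item In row $ab$ the two middle columns give
\[c_3\{\lambda(m+\alpha x)+\alpha(\dot y+\alpha y+\beta z)+\beta\dot z\}=c_3\,\omega\,(\tau m-\alpha)=-c_4(\dot x+\dot y-\alpha\delta).\]
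Hence the totals of the rows $ab$ and $ba$ are opposite.
\end{itemize}
This produces the term with $I$ in (\ref{key}). Time reversal exchanges $a$ and $\bar a$, fixes the four operators, and sends $I$ to $-\bar I$. The terms linear in $\bar a$ are therefore minus the time reverse of those linear in $a$, and (\ref{key}) follows.

On the half-infinite chain $\sum_p\wt(p)\,p=\sum_j(a_j-za_{j+1})=m\sum_ja_j+za$. So (\ref{Q}), without $B'$, equals $\langle\sum_ja_j+W/(2m\omega\bar\omega)\rangle_k$. By (\ref{cont}), (\ref{key}) and (\ref{sym}), its commutator with $H$ is
\be \br{-I+\frac\theta{2\delta}(I+\bar I)}_k=\br{\Big(-\frac12+\frac{\theta-\bar\theta}{4\delta}\Big)(I+\bar I)}_k=0.\ee

\paragraph{The finite chain.} For an interval $A$ of the infinite chain of monoids, let $R(A)$ be the commutator of the bulk terms of $Q_k$ inside $A$ with $\sum_{j\in A}e_j$. A bulk term and a monoid that do not commute span together at most $k+1\le L$ indices. They cannot reach both $0$ and $L$, so
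\be R([1,L-1])=R([1,\infty))+R((-\infty,L-1])-R(\mathbb Z).\label{incl}\ee
The last term vanishes by (\ref{cont}). We have just shown that the first cancels against $[\br{B}_k,H]$ and the commutator of the bulk terms with $b$. These involve only $b,e_1,\dots,e_k$, so they are the same in the finite chain. Reflection turns $\wt(p)$ into its bar, so by (\ref{sym}) the second term cancels in the same way. This proves Theorem~1.\hfill$\Box$

\section{The XYZ chain}\label{xyz}
We now take (\ref{HXYZ}) with $J_1J_2J_3\ne0$. Some letters are reused for the analogous objects. With a formal variable $s$, define a scalar $\Omega$ and diagonal matrices $\gamma$, $P$, $\mu$ by
\be \gamma=(1-s^2J^2)^{-1},\qquad \Omega=(\det\gamma)^{-1/2},\qquad P=s\Omega J\gamma,\qquad \mu=\frac{s\det J}{\Omega}\,J^{-2}\gamma^{-1}.\ee
Their diagonal entries are $\gamma_a,p_a,\mu_a$. Let $S_j$ be the map $v\mapsto\sg_j\times v$. The role of $a_j$ is taken by the vector
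\be V_j=\sum_{l\ge j}(\mu+S_j)P\cdots(\mu+S_{l-1})P\,\sg_l=\sg_j+(\mu+S_j)PV_{j+1}.\label{V}\ee
We write $X_j=PV_j$ and $q_j=\sg_j\cdot X_{j+1}$. A bar now changes the sign of every $S_j$, so that $\bar V_j(s)=V_j(-s)$ and $\bar q_j(s)=-q_j(-s)$. Reflection of the chain exchanges $\sum q_j$ and $\sum\bar q_j$. The series $q_j$ is a closed-chain density of the matrix product type found in \cite{FY}.

For the left end we put
\be \eta=\frac{sf}\Omega,\qquad n=(\mu+i)^{-1}\eta,\qquad \chi=\frac{\det\mu+n\cdot\mu n}{\tr\frac{\mu}{\mu+i}-1},\qquad c=\chi+i-\det\mu-n\cdot\eta,\ee
and, with $V=V_1$,
\be\begin{split} W={}&V\cdot\Big(\frac{\chi}{\mu+i}+1-\gamma\Big)\bar V-(n\cdot V)(n\cdot\bar V)\\&+\mu n\cdot\big((V+n)\times(\bar V+n)\big)-\gamma n\cdot(V+\bar V).\end{split}\label{WX}\ee
Let $W'/c'$ be the mirror image of $W/c$, with $f'$ in place of $f$. For odd $k$ define
\be Q_k=[s^k]\Big(\sum_j(q_j+\bar q_j)+\frac Wc+\frac{W'}{c'}\Big),\label{QX}\ee
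where in the sum over $j$ we keep the terms that fit in the chain. These terms have range at most $k+1$. Since $c=i+O(s)$ and all coefficients in (\ref{WX}) are $O(s)$, each boundary term acts on at most $k$ sites.

\medskip\noindent{\it Theorem 2: For $J_1J_2J_3\neq0$, all $f,f'\in\C^3$ and every odd $k<L$, the operator (\ref{QX}) commutes with the Hamiltonian (\ref{HXYZ}).}

\medskip
Put $\partial O=\frac{s}{2i\Omega}[O,H]$, $K=sJ/\Omega$ and $\kappa=\tr\gamma-\gamma-2$. In appendix~\ref{appB} we verify that, on the half-infinite chain,
\begin{align}
\partial q_j&=I_j-I_{j+1},& I_j&=\sg_j\cdot(\kappa X_{j+1}+X_{j+1}\times K\sg_{j-1}),\label{contX}\\
\partial W&=-c\,(I_1+\tilde I_1),& \tilde I_1&=\sg_1\cdot(-\kappa\bar X_2+\bar X_2\times\eta),\label{keyX}
\end{align}
where $K\sg_0$ stands for $\eta$. The first gives $\partial\sum q_j=I_1$ and, after $s\to-s$, $\partial\sum\bar q_j=\tilde I_1$. So $\sum(q_j+\bar q_j)+W/c$ is conserved. The finite chain follows from (\ref{incl}), with $h_j$ in place of $e_j$.\hfill$\Box$

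\section{Completeness}
{\it Theorem 3:
\begin{itemize}
\item[(a)] In the two-boundary TL algebra, for all parameters, every conserved combination of words of width at most $L/2$ lies in the span of $1$ and the operators (\ref{Q}).
\item[(b)] In the XYZ chain, for $J_1J_2J_3\ne0$ and all fields, every conserved operator of range at most $L/2$ lies in the span of $1$, the operators (\ref{QX}) and the conserved operators of range one.
\item[(c)] For generic $J,f,f'$, every conserved operator of range less than $L$ lies in the span of $1$ and the operators (\ref{QX}). The same holds for generic parameters with $J_1=J_2$.
\item[(d)] In the XYZ chain, and in the representation (\ref{mon}), the $Q_k$ with $k<L$ commute with each other. In the algebra itself $[Q_k,Q_l]=0$ for $k+l\le L/2$.
\end{itemize}}
\noindent Generic means outside a proper algebraic subset. The range in (c) is optimal, since at range $L$ there are at least $2^L$ independent conserved operators.

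\paragraph{The longest terms.} The first step follows the method of Shiraishi \cite{Sh}; see also \cite{NF,Ho}. We say that an operator {\em occupies} the bonds $i,\dots,j$ if it consists of Pauli strings with first site $i$ and last site $j+1$. In the algebra we write $h_j=e_j$, and require irreducible words with lowest index $i$ and highest index $j$.

Let the longest terms of a conserved $Q$ occupy $k\geq1$ bonds, and let $O_i$ be the part that occupies $i,\dots,i+k-1$. The longest terms of $[Q,H]$ give
\be [O_i,h_{i+k}]=[h_i,O_{i+1}].\label{top}\ee
{\it Lemma: Let (\ref{top}) hold for at least $k$ consecutive $i$. In the algebra let no boundary generator be involved; there $k-1$ values suffice. Then, with one constant $\rho$,}
\be O_i=\rho\,[h_i,[h_{i+1},\dots[h_{i+k-2},h_{i+k-1}]\dots]].\label{nest}\ee

For $k=1$ this is clear in the algebra. In the spin chain write $O_i=\sg_i\cdot A_i\sg_{i+1}$. Then (\ref{top}) says $A_i^Tv\times Jv'=Jv\times A_{i+1}v'$ for all $v,v'$. The scalar product with $Jv$ shows that $A_i^Tv$ is parallel to $Jv$, so $A_i=A_{i+1}=\rho J$.

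For $k\ge2$ the two commutators in (\ref{top}) are injective maps acting on different tensor factors. In the spin chain these factors are the sites at the two ends. In the algebra they are the two binary choices of whether the new letter is written before or after its only neighbor. Hence $O_i=[h_i,C_i]$ and $O_{i+1}=[C_i,h_{i+k}]$, with $C_i$ occupying $i+1,\dots,i+k-1$. The $C_i$ satisfy (\ref{top}) for $k-1$, with one equation fewer, and the lemma follows by induction.

For odd $k$ the longest bulk terms of $Q_k$ have the form (\ref{nest}) with $\rho\neq0$. Subtracting a multiple of $Q_k$ then shortens $Q$. In the algebra the two parts $O_i$ containing $b$ or $b'$ vanish along with the others, by (\ref{top}) and injectivity. So (a) and (b) follow by induction once we show that $\rho=0$ for even $k$.

\paragraph{Proof of (a).} Let $\Gamma$ be the symmetric tridiagonal matrix with indices $0,\dots,L$, diagonal $(\alpha,\tau,\dots,\tau,\alpha')$ and off-diagonal $(\sqrt\beta,1,\dots,1,\sqrt{\beta'})$. With matrix units $E_{jj}$, the map $e_j\mapsto E_{jj}\Gamma$ is a representation in which $H=\Gamma$. If $\beta=0$ we drop the index $0$ and represent $b$ by zero, and likewise for $\beta'$. No entry next to the diagonal then vanishes, so $Q$ is represented by a polynomial in $\Gamma$, which is symmetric. Its entries $(1,k+1)$ and $(k+1,1)$ come only from the words $e_1\cdots e_k$ and $e_{k+1}\cdots e_2$. They equal $\rho$ and $(-1)^{k-1}\rho$, so $\rho=0$ for even $k$.\hfill$\Box$

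\paragraph{Proof of (b).} Here $2k+2\le L$. Let $T_l=[s^l]\sum_jq_j$, cut off at the ends. Its longest terms have the form (\ref{nest}) with a non-zero constant. By (\ref{contX}), $[T_l,H]$ is a sum of operators on the first and on the last $l+1$ sites.

We subtract multiples of $T_k,T_{k-1},\dots,T_1$ from $Q$, ignoring terms within the first or last $k$ sites. At the step with $l$ bonds, (\ref{top}) still holds for $k+1-l\le i\le L-k-1$, so the lemma applies. The remaining one-site terms $O_i=v_i\cdot\sg_i$ obey $[O_i+O_{i+1},h_i]=0$. This relation is symmetric and determines $v_{i+1}$, so the $v_i$ extend to all sites with period two. Thus
\be Q=\sum_{l=1}^k\rho_lT_l+\sum_iO_i+M+M',\ee
with $M$ and $M'$ acting on the first and last $k$ sites. The contributions of the two ends to $[Q,H]$ are traceless and have disjoint supports, so they vanish separately.

Now pass to a much longer chain with the same left end. Keep $M$ and the terms $q_j$, $O_j$ with $j\le N$, and call the result $Q^N$. By (\ref{contX}),
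\be [Q^N,H]=[O_N,h_N]-2i\sum_l\rho_l\,[s^l]\,\frac\Omega sI_{N+1}.\ee
By Theorem~2, $\tr([Q^N,H]\,Q_{k'})=0$ for odd $k'$, where the trace is normalized. For large $N$ only the bulk of $Q_{k'}$ contributes. The term $[O_N,h_N]$ drops out, since it contains only $\sg_N^a\sg_{N+1}^b$ with $a\ne b$. Therefore $\sum_l\rho_l\Phi_l(s')$ is even in $s'$, where
\be \sum_l s^l\,\Phi_l(s')=\frac\Omega s\sum_j\tr\big(I_{N+1}(s)\,q_j(s')\big)=\sum_aJ_a(p_a+p'_a)(g_b+g_c).\ee
Here $\{a,b,c\}=\{1,2,3\}$, primes refer to $s'$, and $g_a=\tr(X_j^aX_j'^a)$. We used $\Omega\kappa_a/s=J_bp_b+J_cp_c$. By (\ref{V}),
\be g_a=p_ap_a'\,(1+g_b+g_c)+(ss'J_bJ_c)^2g_a.\label{g}\ee
Since $p_a$ is odd in $s$, $\Phi_l$ has parity $(-1)^{l+1}$. Hence $\sum_{l\ \rm even}\rho_l\Phi_l=0$.

Each $\Phi_l$ is an algebraic function, and we continue it to $s'\to\infty$. There all three $J_ap'_a$ are asymptotic to $\nu=-\Omega'/s'$, which grows as $s'^2$. As $p_a=sJ_a+O(s^3)$, equation (\ref{g}) gives $[s^l]g_a\sim2^{l-1}\nu^l$, and so $\Phi_l\sim3\cdot2^l\nu^{l+1}$. The $\Phi_l$ are thus linearly independent, and $\rho_k=0$ for even $k$.\hfill$\Box$

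\paragraph{Free fermions.} For (c) and (d) we use the XXZ chain with longitudinal fields. After a Jordan-Wigner transformation it reads, up to a factor and a constant,
\be H=\sum_{i,j}{\sf h}_{ij}\,c_i^\dagger c_j+\Delta U,\qquad U=\sum_j(c_j^\dagger c_j-\tfrac12)(c_{j+1}^\dagger c_{j+1}-\tfrac12).\label{ff}\ee
The non-zero entries of $\sf h$ are ${\sf h}_{j,j\pm1}=1$, ${\sf h}_{11}=\xi$ and ${\sf h}_{LL}=\xi'$. Let $\epsilon_r$ be its eigenvalue near $2\cos\vartheta_r$, with $\vartheta_r=\pi r/(L+1)$. We need two cases: $\xi'=0$, labelled $d=1$, and $\xi'=-\xi$, labelled $d=2$. In the second case $\epsilon_{L+1-r}=-\epsilon_r$.

We claim that, {\em for all but countably many small $\xi$, the $\epsilon_r$ with $r\le L/d$ are linearly independent over $\mathbb Q$.} Indeed $\epsilon_r=w+1/w$, where
\[ w=\zeta\left(\frac{1-\xi^dw^d}{1-\xi^dw^{-d}}\right)^{1/(2L+2)},\qquad\zeta=e^{i\vartheta_r}.\]
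For $p\ge1$ the coefficient of $\xi^{dp}$ in $w+1/w$ is a polynomial in $\zeta+1/\zeta$. It vanishes at $\pm2$, and it is odd if $d=2$. By Lagrange inversion its highest term, of degree $dp+1$, has the coefficient $\frac{(-1)^p}{dp+1}\binom{(dp+1)/(2L+2)}{p}$, which is non-zero for $dp\le L$. The values of these polynomials for $p,r\le L/d$ therefore form an invertible matrix of Vandermonde type. So the analytic functions $\epsilon_r(\xi)$ are linearly independent, and the claim follows.

\paragraph{Proof of (d).} By the case $d=1$, the spectrum of $H$ is simple at some point with $\Delta=0$. Hence it is simple generically, both in the XYZ family and in the irreducible family of triples $(q,b,b')$. Operators that commute with such an $H$ commute with each other. Continuity extends this to all parameters. In the algebra, $Q_k$ is even under time reversal by (\ref{sym}). So $[Q_k,Q_l]$ is conserved, odd, and of width at most $k+l$, and it vanishes by (a).\hfill$\Box$

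\paragraph{Proof of (c).} Let $\cal V$ be the space of conserved operators of range less than $L$. By Theorem~2 its dimension is at least $d_0=1+\lfloor(L-1)/2\rfloor$. The dimension of a kernel is minimal at generic parameters, so it suffices to find one XXZ chain with $\dim{\cal V}=d_0$. We do this in three steps.

First take $\Delta=0$ and $\xi'=-\xi$, with $\xi$ real, small and as in the claim. Let $\phi_r$ be real orthonormal eigenvectors of $\sf h$. The ratios
\[\varrho_r=\phi_r(L)/\phi_r(1)=(-1)^{r+1}(1-2\xi\cos\vartheta_r)+O(\xi^2)\]
are distinct and non-zero. Let $Q\in\cal V$ conserve the particle number. We normal order it and view it as a polynomial in anticommuting variables. No monomial involves both sites $1$ and $L$. With $\partial^+_r$ and $\partial^-_r$ the derivatives with respect to the creation and annihilation variables of mode $r$, this implies
\be \sum_{r<r'}\phi_r(1)\phi_{r'}(1)(\varrho_{r'}-\varrho_r)\,\partial^+_r\partial^+_{r'}Q=0,\qquad \sum_{r,r'}\phi_r(1)\phi_{r'}(L)\,\partial^+_r\partial^-_{r'}Q=0.\label{corner}\ee
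Call $\{r,L+1-r\}$, for $r\le L/2$, a {\em pair}. Each monomial of $Q$ in the modes has energy zero. Unless $\{r,r'\}$ is a pair, its term in the first sum has an energy shared by no other term, so $\partial_r^+\partial_{r'}^+Q=0$. Hence $Q$ is at most quartic, and each quartic monomial creates a pair and annihilates a pair. Different monomials of this kind leave different monomials in the second sum, so they are absent. Thus $Q$ is a constant plus $\sum\psi({\sf h})_{ij}c_i^\dagger c_j$, for a polynomial $\psi$ of degree less than $L$. As $\psi({\sf h})_{1L}=0$, the degree is at most $L-2$.

Next switch on $\Delta$. For small $\Delta\ne0$, choose a basis of the number-conserving part of $\cal V$ that is analytic in $\Delta$ and stays independent at $\Delta=0$. By the first order in $\Delta$, each limit $Q$ is such that $[Q,U]$ has no matrix elements between states of equal energy. The two-particle states that fill one pair all have energy zero. At $\xi=0$ the matrix element of $U$ between two different ones is a non-zero multiple of
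\[\sum_{j=0}^L\big(\cos\vartheta_r-\cos(2j+1)\vartheta_r\big)\big(\cos\vartheta_{r'}-\cos(2j+1)\vartheta_{r'}\big)=(L+1)\cos\vartheta_r\cos\vartheta_{r'}\ne0,\]
and it stays non-zero for small $\xi$. So $\psi(\epsilon)+\psi(-\epsilon)$ takes the same value at $2\lfloor L/2\rfloor\ge L-1$ points, and is constant. This leaves at most $d_0+1$ dimensions. For generic $(\Delta,\xi,\xi')$ the spectrum is simple, so every conserved operator conserves the particle number $\hat N$. Then $\cal V$ is spanned by $1$, $\hat N$ and the $Q_k$ with $k\le L-2$.

Finally add a small transverse field at site $1$. If the dimension remained $d_0+1$, then $\hat N$ would deform within $\cal V$. The first order would give an operator $Y$ of range less than $L$ that raises $\hat N$ by one and satisfies $[H,Y]=c_1^\dagger$. Where the spectrum of (\ref{ff}) is simple, this equation has exactly one solution that raises $\hat N$ by one, and it is continuous in the parameters. At $\Delta=\xi'=0$ it is $\sum_j({\sf h}^{-1})_{j1}c_j^\dagger$. This has range $L$, because $({\sf h}^{-1})_{L1}\neq0$ and $c_L^\dagger$ carries a string from site $1$. So $Y$ has range $L$ generically, and the dimension drops to $d_0$.\hfill$\Box$

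\section{Conclusion}
The local conserved quantities of the open chain consist of the closed-chain terms with odd $k$ and of boundary terms that are bilinear in two simple series. Theorem~1 uses only the relations (\ref{TL}) and (\ref{BTL}), so it also applies to open Potts, loop and height models that represent them. For generic XXZ and XYZ chains the series is complete up to the largest possible range. For special parameters, and in the algebra, we have proved completeness only up to half the length of the chain. We have not determined for which special parameters further conserved operators appear between these two ranges.

\appendix
\section{Examples of $Q_k$}
We omit constants. Formula (\ref{Q}) gives $Q_1=2H$. The bulk part of $\frac12Q_3$ is
\[ \sum_{j=1}^{L-3}[e_j,[e_{j+1},e_{j+2}]]+\frac\tau2\sum_{j=1}^{L-2}(e_je_{j+1}+e_{j+1}e_j)-\sum_{j=1}^{L-1}e_j,\]
and its left boundary term is
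\[\begin{split} \tfrac12\br{B}_3={}&[b,[e_1,e_2]]-2\,be_1b+(\alpha-\tfrac\tau2)(be_1+e_1b)\\&+(\beta-1)\,e_1+\big((\alpha-\tau)(\alpha-\tfrac\tau2)+3\beta-3\big)\,b.\end{split}\]
For a free end the whole boundary series reduces to
\[ B=-\frac{z}{m}\,a_1-\frac1{2m}\sum_{j\ge1}x^{2j-2}\Big[x\theta\,(a_j+\bar a_j)+\tau z(1-x^2)\,a_j\bar a_j\Big].\]
For $J=1$ and $f=0$, formula (\ref{QX}) gives the boundary term $2\,\sg_1\cdot\sg_2$ in $\frac12Q_3$, in agreement with \cite{GM}.

\section{The identities for the XYZ chain}\label{appB}
Write $\{O,O'\}=[O,O']/2i$, so that $\{\sg\cdot v,\sg\cdot v'\}=\sg\cdot(v\times v')$ for commuting $v,v'$. The definitions imply the following relations and their permutations:
\[ \gamma_3=1+\mu_1\mu_2,\quad \kappa_3=\mu_3(\mu_1+\mu_2),\quad K_3=p_3\gamma_1\gamma_2,\quad K_3p_3=\mu_1\mu_2,\quad K_1p_2=\mu_3p_3\gamma_2.\]
All formulas are covariant under the rotations that permute the coordinate axes. It is therefore enough to check one component of each type.

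\paragraph{Equation (\ref{contX}).} Let $\partial_j$ be the part of $\partial$ due to $h_j,h_{j+1},\dots$. We first show
\be \partial_jV_j=\dot V_j-2V_j,\qquad \dot V_j=(\kappa+2)\sg_j+(\gamma\sg_j)\times X_{j+1}.\label{dV}\ee
Put $\sg=\sg_j$, $\rho=\sg_{j+1}$, $X=X_{j+2}$ and $U=V_{j+1}=\rho+\mu X+\rho\times X$. By induction on the order in $s$, it suffices that
\[ \{V_j,\sg\cdot K\rho\}=\kappa\sg+(\gamma\sg)\times PU-(\mu+S_j)P\dot U.\]
In the first component of the left side, the coefficients of $1$, $\sg^1$ and $\sg^2$ are, as required,
\begin{align*}
K_2p_3(\rho^3X^2-\rho^1)-K_3p_2(\rho^1+\rho^2X^3)&=-\mu_1p_1\dot U^1,\\
K_2p_2(1+\mu_2\rho^2X^2)+K_3p_3(1+\mu_3\rho^3X^3)-K_1p_1\mu_1(\rho^2X^2+\rho^3X^3)&=\kappa_1,\\
-K_3\rho^3+K_1p_2(X^3-\mu_2\rho^1X^2)+K_2p_1\mu_1(\rho^3+\rho^1X^2)&=p_3(\gamma_2U^3-\dot U^3).
\end{align*}
By (\ref{dV}), $\partial_jq_j=\{\sg\cdot PU,\sg\cdot K\rho\}+\sg\cdot P(\dot U-2U)$. Its part without $\sg$ is $-\rho\cdot\kappa X$, and the coefficient of $\sg^3$ is
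\[ K_2p_1(X^3+\mu_1\rho^2X^1)+K_1p_2(X^3-\mu_2\rho^1X^2)+p_3(\dot U^3-2U^3)=\kappa_3p_3U^3-K_3(\rho\times X)^3.\]
So $\partial_jq_j=\sg_j\cdot\kappa X_{j+1}-I_{j+1}$. Adding the contribution of $h_{j-1}$, or of the field, gives (\ref{contX}).\hfill$\Box$

\paragraph{Equation (\ref{keyX}).} Now let $\sg=\sg_1$ and $X=X_2$. Write $D=\det\mu$, $\varepsilon=\gamma_1-\gamma_2=\mu_3(\mu_2-\mu_1)$, and $W=V\cdot G\bar V+\ell^-\cdot V+\ell^+\cdot\bar V$, where $\ell^\pm=-\gamma n\pm(\mu n)\times n$ and, cyclically,
\[ G_{33}=\frac\chi{\mu_3+i}-\mu_1\mu_2-n_3^2,\qquad G_{12}=-n_1n_2+\mu_3n_3,\qquad G_{21}=-n_1n_2-\mu_3n_3.\]
The definition of $\chi$ says that
\[ E:=\chi\Big(\frac{\gamma_3}{(\mu_1+i)(\mu_2+i)}+\frac{\mu_3}{\mu_3+i}\Big)-D-n\cdot\mu n=0,\]
or equivalently $\sum_a\mu_aG_{aa}=\chi-2D$. By (\ref{dV}) and its image under $s\to-s$,
\[ \partial W=\dot V\cdot G\bar V-V\cdot G\tilde V+\ell^-\cdot(\dot V-2V)-\ell^+\cdot(\tilde V-2\bar V)+\{W,\eta\cdot\sg\},\]
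with $\bar V=\sg+\mu\bar X-\sg\times\bar X$ and $\tilde V=(\kappa+2)\sg-(\gamma\sg)\times\bar X$.

We expand in $\sg$, $X$ and $\bar X$, keeping $X$ to the left of $\bar X$. The coefficients of $1$ and of $X^a\bar X^b$ vanish for any $G$. Equation (\ref{keyX}) is invariant under the linear anti-automorphism $\sg_j\to-\sg_j$ combined with $\eta\to-\eta$, which exchanges $X$ and $-\bar X$. Together with the rotations, this leaves eight coefficients. Two of them use the coefficients $\zeta_a$ of $\sg^a\bar X^3$ in $W$:
\[ \zeta_1=i\eta_2-\eta_1n_3-\kappa_3n_2,\quad \zeta_2=-i\eta_1-\eta_2n_3+\kappa_3n_1,\quad \zeta_3=i\kappa_3-\chi+n_1\eta_1+n_2\eta_2.\]
\begin{itemize}
\item $\sg^3X^1\bar X^1$: $\;2\mu_1n_1n_2\,[-\gamma_3-i(\mu_2+i)+\mu_2(\mu_1+i)]=0$.
\item $\sg^3X^3\bar X^3$: $\;-2n_1n_2\,[i\varepsilon+\mu_3\mu_1(\mu_2+i)-\mu_3\mu_2(\mu_1+i)]=0$.
\item $\sg^3X^1\bar X^2$: $\;\gamma_3(\mu_2G_{22}-\mu_1G_{11})+i\varepsilon G_{33}+(\mu_1-i)\mu_2n_2\eta_2-(\mu_2-i)\mu_1n_1\eta_1$. This equals $i(\mu_2-\mu_1)E=0$.
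\item $\sg^3X^1\bar X^3$: $\;\gamma_3\mu_3G_{23}-i\varepsilon G_{32}+(\mu_1G_{12}+iG_{21})\eta_2+(\mu_1G_{11}+\mu_3G_{33}-iG_{22})\eta_1$. The first three terms give $\eta_1(D-i\mu_1\mu_3-n_2\eta_2)$, and the last is the opposite.
\item $\bar X^3$: $\;(\gamma_3-\varepsilon)G_{12}-(\gamma_3+\varepsilon)G_{21}+2\mu_3\ell^+_3=0$.
\item $\sg^3\bar X^3$: $\;(\kappa_3+2)\mu_3G_{33}-i\gamma_3(G_{11}+G_{22})+\zeta_1\eta_2-\zeta_2\eta_1$. This equals $c\kappa_3+(2-i\mu_1-i\mu_2)E=c\kappa_3$.
\item $\sg^1\bar X^3$: $\;(\kappa_1+2)\mu_3G_{13}+i\gamma_1G_{31}+(2-\gamma_1)\ell^+_2+\zeta_2\eta_3-\zeta_3\eta_2$. The first four terms give $\eta_2(i+i\kappa_3-D-n_3\eta_3)$, so the total is $c\eta_2$.
\item $\sg^3$: $\;2i\varepsilon n_1n_2+\kappa_3(\ell^-_3-\ell^+_3)+2\big((i\mu-\gamma)n\times\eta\big)_3=0$.
\end{itemize}
These are the coefficients of $-c\,(I_1+\tilde I_1)$.\hfill$\Box$

\end{document}
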